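\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Higgs Descendants at Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We derive lower bounds on the effects of a Higgs descendant, a new particle whose mass $m$ vanishes with the Higgs vacuum expectation value $v$. The descendant belongs to a neutral hidden sector which may be arbitrarily strongly coupled, and only loops of standard model fields are neglected. Using unitarity and analyticity, we show that if the lightest hidden particle is heavier than $m_h/2$, the Higgs couplings are rescaled by a factor $\kappa$ obeying $\kappa^{-2}-1 \geq RN(dm/dv)^2/256\pi$. Here $N$ counts the states of the particle, whose spin is arbitrary, and $R$ is an explicit factor equal to one when there is no singlet scalar below the pair threshold. The underlying inequality also forces $m$ to vanish at least as fast as $v^{2/3}$, an exponent which is attained in a simple model. For descendant dark matter, we obtain a minimum direct detection cross section which cannot be canceled by additional mediators. When $m$ is a power of $v$, this minimum is independent of the spin and of the power. Finally, we present explicit models and bound the mass gap of a conformal hidden sector by vacuum stability.

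\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The LHC has established that the vacuum expectation value (VEV) of the Higgs field, $v = 246~{\rm GeV}$, gives mass to the weak bosons and the heavier fermions. Whether it gives mass to anything else remains open. The question is hardest for particles with no standard model charges, since the Higgs boson may then be our only probe of them.

Cheung and Nomura~\cite{CN} called a new particle $\chi$ a Higgs descendant if its mass satisfies $m \rightarrow 0$ as $v \rightarrow 0$. It is convenient to characterize such a particle by the index
\be
  \nu = \frac{d \log m}{d \log v},
\label{eq:nu}
\ee
which in their notation is $n$ for a fermion and $n/2$ for a boson. Taking $m$ to be a power of $v$, they showed that $m$ and $\nu$ fix a pointlike coupling of $\chi$ to the Higgs boson. From this they obtained modified Higgs boson properties and, barring cancellations, a minimum cross section for direct detection. The index itself could be any positive number, so these effects had no absolute minimum size.

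The subject has since been developed for the larger class of ``Loryons,'' which receive most of their mass from the Higgs field~\cite{Banta,Crawford,Kilic}. Charged scalar candidates are within reach of a future lepton collider, and the neutral singlet is the most elusive case~\cite{Crawford}. Its indirect effects include a universal reduction of the Higgs couplings~\cite{CEM} and oblique corrections, recently computed at two loops~\cite{Haisch}. These calculations are perturbative and concern elementary particles coupled directly to the Higgs field. Indeed, Ref.~\cite{Banta} leaves bound states, vectors, and indirectly generated masses for future work. For a general hidden sector, dispersion relations fix the {\it sign} of the shift in the Higgs couplings~\cite{Hhat,Ahmed}, but allow it to be arbitrarily small.

In this paper we bound its {\it size}. Let $\chi$ be the lightest particle of a hidden sector coupled through $|H|^2$. It may be elementary or composite and of any spin, and it has $N$ states, counting spins and antiparticles. For $m > m_h/2$ we show that the common rescaling $\kappa$ of the Higgs couplings obeys
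\be
  \frac{1}{\kappa^2} - 1 \geq \frac{R N}{256\pi}
    \left( \frac{\nu m}{v} \right)^2 .
\label{eq:main}
\ee
The factor $R$ equals one unless there are singlet scalars lighter than $2m$, in which case we give it in closed form. We also show that the index is not arbitrary. If $m \propto v^\nu$, then
\be
  \nu \geq \frac{2}{3}.
\label{eq:main-nu}
\ee
Lastly, we remove the caveat about cancellations from the direct detection bound. These results hold to all orders in the interactions of the hidden sector, under assumptions listed in \Sec{subsec:setup}.

Our main tool is old. Meiman and Okubo showed how a form factor at one point bounds an integral over a spectral density~\cite{Meiman}, and Geshkenbein and Ioffe used this idea to bound coupling constants~\cite{GI}. The method has been applied to quark masses~\cite{LRT} and heavy meson decays~\cite{BGL}, including poles below threshold~\cite{Caprini}, and the form factor bootstrap extends it numerically~\cite{KKP}. For a spinless particle, the inequality we use is of this classical type. What is new, to our knowledge, is its form for general spin and its use as a differential inequality for $m(v)$, which leads to Eqs.~(\ref{eq:main}) and (\ref{eq:main-nu}).

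The paper is arranged as follows. Section~\ref{sec:bound} derives the basic inequality and the bound on the index. Section~\ref{sec:Higgs} applies it to the Higgs boson, and Section~\ref{sec:DM} to dark matter. In Section~\ref{sec:models} we examine explicit models, and in Section~\ref{sec:discuss} we discuss what remains open.

\section{Spectral Bound}
\label{sec:bound}

\subsection{Setup}
\label{subsec:setup}

Consider a sector with no standard model charges, coupled to a single Higgs doublet by
\be
  {\cal L} = {\cal L}_{\rm SM} + {\cal L}_{\rm hid} - |H|^2 \OO ,
\label{eq:L}
\ee
where $\OO$ is a Hermitian scalar operator. For each constant value of $J \equiv |H|^2 = v^2/2$, the hidden sector is a quantum field theory in its own right. We treat this theory exactly and attach standard model fields, including the Higgs boson $h$, at tree level. Mixing of $h$ with hidden scalars is thus included, while loops containing $h$ are not. The one-loop calculations of $\kappa$ cited above make the same approximation, and neglect the hidden interactions as well.%
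\footnote{Masses of hidden particles always refer to the theory at fixed $J$. For a particle which is odd under an unbroken symmetry, and so cannot mix with $h$, this is the physical mass.}

The term linear in $h$ is $-h\, v\OO$. We denote by $\rho(s) \geq 0$ the spectral density of $v\OO$, normalized so that a stable scalar $i$ contributes $f_i^2 \delta(s - m_i^2)$, with $f_i = \vev{0|v\OO|i}$. We make three assumptions.

(i) The hidden sector is unitary and gapped. Its lightest particle $\chi$ forms a multiplet of $N$ states related by symmetries, with a differentiable mass $m(v)$. Thus $N = 1, 2, 3, 4$ for a real scalar, a Majorana fermion, a real vector, and a Dirac fermion, respectively.

(ii) The form factors of $\OO$ between $\chi$ states have the standard analytic properties~\cite{Barton}. Namely, the matrix element is a finite sum of polynomial covariants, contracted with spin wavefunctions and multiplied by invariant functions of the momentum transfer $t$. These functions are analytic in the plane cut along $t \geq 4m^2$, apart from finitely many simple poles at the stable scalars, $m^2 \leq m_i^2 < 4m^2$. They are continuous up to the cut and polynomially bounded, and by crossing they also describe pair creation. There are no anomalous thresholds because $\chi$ is the lightest particle.

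(iii) The integral $\int ds\, \rho(s)/s^2$ converges, so that no independent operator $(\partial |H|^2)^2$ is needed, and none is added. This holds if the ultraviolet dimension of $\OO$ is less than three~\cite{Ahmed}, and hence for every renormalizable portal. If \Eq{eq:L} is only an effective interaction, our results apply to its completions of this kind.

\subsection{Arbitrary Spin}
\label{subsec:spin}

We first reduce all spins to a single function. Let $\alpha = 1,\ldots,N$ label the states of $\chi$ at rest, with spin quantized along the third axis, and let $|\alpha,\eta\rangle$ be the covariantly normalized state boosted along this axis by rapidity $\eta$. Define the connected matrix elements
\be
  F_\alpha(\eta) = \vev{\alpha,\eta|\, v\OO \,|\alpha,-\eta},
  \qquad
  G = \frac{1}{N} \sum_\alpha F_\alpha ,
\ee
for which $t = -4m^2 \sinh^2\eta$. At $t=0$, first order perturbation theory in $J$ gives the usual low energy theorem~\cite{SVVZ},
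\be
  G(0) = \frac{dm^2}{dv} = \frac{2\nu m^2}{v}.
\label{eq:FH}
\ee

The momenta and spin wavefunctions are polynomials in $e^{\pm\eta/2}$. By (ii), $F_\alpha$ is therefore meromorphic in the strip $|{\rm Im}\,\eta| < \pi/2$, which covers the cut $t$ plane twice, with $\eta$ and $-\eta$ identified. A rotation by $\pi$ about a transverse axis reverses $\eta$ and leaves the trace over $\alpha$ unchanged. Hence $G$ is even in $\eta$, and so is a single-valued function of $t$ with all the properties in (ii). Hermiticity gives $G(\eta)^* = G(-\eta)$ for real $\eta$, so $G$ is real for $t<0$.

The cut corresponds to $\eta = \xi + i\pi/2$, where $t = 4m^2\cosh^2\xi$. The amplitude is invariant under real boosts and thus, by analyticity, under complex ones. Boosting by $-i\pi/2$ turns the two rapidities into $\xi$ and $-\xi - i\pi$. The second of these describes minus a physical momentum, and its wavefunction is, up to a phase, that of an outgoing antiparticle $\bar\alpha$ of opposite spin. So on the cut, $F_\alpha$ equals $\vev{\alpha\bar\alpha|v\OO|0}$ in the center of mass frame, up to a phase.

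Keeping only two-$\chi$ states in the spectral sum, we find for $s > 4m^2$
\bea
  \rho(s) &\geq& \frac{\beta}{32\pi^2} \sum_{\alpha,\alpha'}
    \bigl| \vev{\alpha\alpha'|v\OO|0} \bigr|^2
\nonumber\\
  &\geq& \frac{\beta}{32\pi^2} \sum_\alpha |F_\alpha|^2
  \;\geq\; \frac{N\beta}{32\pi^2}\, |G(s)|^2 ,
\label{eq:rho}
\eea
where $\beta = \sqrt{1 - 4m^2/s}$ and the last step is the Cauchy-Schwarz inequality. The spin enters only through $N$. Near a pole we write
\be
  G(t) \simeq \frac{f_i g_i}{m_i^2 - t},
\label{eq:pole}
\ee
which defines the real coupling $g_i$. For scalar $\chi$ it is the ordinary trilinear coupling of $\chi$ to the particle $i$.

\subsection{The Inequality}
\label{subsec:ineq}

For $k>0$ and $Q^2 > -4m^2$, define
\be
  I_k(Q^2) = \int \frac{ds\, \rho(s)}{|s+Q^2|^k},
  \qquad a = \sqrt{4m^2 + Q^2}.
\ee
We will show that (i) and (ii) imply
\be
  I_k(Q^2) \geq \frac{RN}{4\pi}\, \frac{m^2}{(2m+a)^{2k}}
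    \left( \frac{dm^2}{dv} \right)^2 .
\label{eq:master}
\ee
To specify $R$, we map the cut plane onto the unit disk by
\be
  z = \frac{2m - w}{2m + w}, \qquad w = \sqrt{4m^2 - t},
\ee
so that $t = 16m^2 z/(1+z)^2$. Let $z_i$ and $w_i$ be the values at the poles of $G$. Then
\bea
  \frac{1}{R} &=& 1 + \sum_{i,j} (K^{-1})_{ij},
\label{eq:R}\\
  K_{ij} &=& \frac{z_i z_j}{1 - z_i z_j} + \frac{\delta_{ij}}{\gamma_i},
\\
  \gamma_i &=& \frac{N m^2 g_i^2}{4\pi (1+z_i)\, m_i^4}
    \left| \frac{a - w_i}{a + w_i} \right|^k .
\eea
In particular, $R=1$ if there are no poles. In general we will see that
\be
  R \geq \prod_i z_i^2
  \quad {\rm and} \quad
  R \geq \frac{1}{1 + \sum_i \gamma_i}.
\label{eq:Rbounds}
\ee
The first bound requires only the masses of the scalars. The second shows that weakly coupled scalars have little effect, whatever their masses.

Let us now derive these statements. We may assume that $I_k$ is finite. On the cut we have $z = e^{i\theta}$, $s = 4m^2/\cos^2(\theta/2)$, and $|w+a|^2 = s + Q^2$, while for $0<\theta<\pi$
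\be
  \beta\, ds = 8m^2\, \frac{|1-z|^2}{|1+z|^3}\, d\theta .
\ee
The weight in $I_k$ can thus be absorbed into
\be
  \psi(z) = \frac{1-z}{(1+z)^{3/2}}
    \left( \frac{2m+a}{w+a} \right)^k ,
\ee
which is analytic and nonzero in the disk, with $\psi(0)=1$. Denoting the average over the unit circle by an overline, \Eq{eq:rho} gives
\be
  I_k \geq C\; \overline{|\psi G|^2}
    + \sum_i \frac{f_i^2}{|a^2 - w_i^2|^k},
\label{eq:step1}
\ee
where $C = N m^2/[4\pi(2m+a)^{2k}]$.

Next, we separate the poles by writing $\psi G = P + E$, where $E$ is analytic in the disk and $P = \sum_i x_i z_i/(z - z_i)$. From \Eq{eq:pole} and $z\, dt/dz = t(1-z)/(1+z)$,
\be
  x_i = -\frac{f_i g_i}{m_i^2 \sqrt{1+z_i}}
    \left( \frac{2m+a}{w_i+a} \right)^k .
\ee
The last term of \Eq{eq:step1} is then $C \sum_i x_i^2/\gamma_i$. Setting $z=0$ gives $E(0) = G(0) + \sum_i x_i$.

The function $E$ is square integrable on the circle. It is continuous on the closed disk except at $z=-1$, where it grows at most as $|1+z|^{-L}$ for some integer $L$. Multiplying it by $[(1+z)/(1+\epsilon+z)]^{L+1}$ makes it continuous everywhere without increasing its modulus. Applying Cauchy's theorem and taking $\epsilon \rightarrow 0$ by dominated convergence, we obtain $\overline{E} = E(0)$ and $\overline{z^l E} = 0$ for $l \geq 1$. On the circle $P$ contains only negative powers of $z$, so it is orthogonal to $E$, and
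\be
  \overline{|\psi G|^2} = \overline{|P|^2} + \overline{|E|^2}
  \geq \sum_{i,j} \frac{x_i z_i\, x_j z_j}{1 - z_i z_j} + E(0)^2 .
\label{eq:step2}
\ee
Altogether,
\be
  \frac{I_k}{C} \geq \Bigl( G(0) + \sum_i x_i \Bigr)^2
    + \sum_{i,j} x_i K_{ij} x_j .
\label{eq:step3}
\ee
The matrix $K$ is positive, and the minimum of the right-hand side over the $x_i$ is $R\, G(0)^2$. Together with \Eq{eq:FH}, this proves \Eq{eq:master}.

The first term in $K$ is a Gram matrix, so dropping it can only lower the minimum. This gives the second bound in \Eq{eq:Rbounds}. If we instead drop the $1/\gamma_i$, the right-hand side of \Eq{eq:step3} becomes $\overline{|P + E(0)|^2}$. Multiplying $P+E(0)$ by $\prod_i (z - z_i)/(1 - z_i z)$ removes its poles and preserves its modulus on the circle. The mean square is then at least the squared value at the origin, $G(0)^2 \prod_i z_i^2$, which gives the first bound.

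Equality in \Eq{eq:step2} is approached as $E$ tends to a constant. Hence the coefficient in \Eq{eq:master} cannot be improved using only analyticity and \Eq{eq:rho}.

\subsection{Bound on the Index}
\label{subsec:index}

Equation~(\ref{eq:master}) holds at every value of $v$, so it limits how quickly the mass can turn on. Suppose that (i) and (ii) hold for $0 < v \leq v_0$, with $m \rightarrow 0$ as $v \rightarrow 0$. We need two regularity conditions on this interval.

The first is that $I_k(Q^2)/v^2 \leq C_0$ for a single integer $k$ and a single $Q^2>0$. This quantity is proportional to a derivative of the Euclidean correlator $\vev{\OO\OO}$ at fixed momentum, so the condition says only that $\OO$ remains a well-defined operator as $v \rightarrow 0$. The second is that $R \geq R_0 > 0$. By \Eq{eq:Rbounds}, it suffices that there be at most some fixed number $p$ of poles, since $m_i \geq m$ implies $z_i \geq 7 - 4\sqrt{3}$ and so $R \geq (7-4\sqrt{3})^{2p}$. It also suffices that $N\sum_i g_i^2/m^2$ stay bounded.

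Since $m\, dm^2/dv = (2v/3)\, dm^3/dJ$, \Eq{eq:master} becomes
\be
  \left| \frac{dm^3}{dJ} \right| \leq
    3 \sqrt{\frac{\pi C_0}{R_0 N}}\; (2m+a)^k .
\ee
The right-hand side is bounded on the interval. Integrating from $J=0$, we conclude that
\be
  m \leq {\rm const} \times v^{2/3}.
\label{eq:twothirds}
\ee
For a power law this is \Eq{eq:main-nu}. In the notation of Ref.~\cite{CN}, it reads $n \geq 2/3$ for a fermion and $n \geq 4/3$ for a boson. Thus the scalar case $n=1$ considered there cannot be the small $v$ behavior of the lightest particle in a sector of this kind.

Note that we have not assumed scale invariance. For a conformal sector, \Eq{eq:main-nu} reduces to the familiar unitarity bound on the dimension of $\OO$, as we will see in \Sec{sec:models}. The strategy of integrating a bound on the derivative of a mass is known from $\phi^4$ theory, where it follows from correlation inequalities special to that model~\cite{GJ}.

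\section{Higgs Boson Properties}
\label{sec:Higgs}

Integrating out the hidden sector produces a functional of $|H|^2$ alone. The couplings of the field $h$ to gauge bosons and fermions therefore keep their standard model values, and single Higgs processes are affected through the propagator. By (iii), this is given by
\be
  \frac{1}{D(t)} = \frac{1}{D(0)} - t - t \int \frac{ds\, \rho(s)}{s(s-t)},
\label{eq:D}
\ee
where $1/D(0) > 0$ is the curvature of the effective potential at its minimum. From \Eq{eq:D}, $D$ is analytic off the positive real axis, has a positive imaginary part in the upper half plane, and is positive and falls to zero along the negative axis. It thus has a K\"all\'en-Lehmann representation with a positive weight.

We call $\kappa^2$ the weight of the narrow peak at $m_h = 125~{\rm GeV}$. Discarding the rest of the spectrum,
\be
  D(t) \geq \frac{\kappa^2}{m_h^2 - t} \qquad {\rm for}\;\; t \leq 0.
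\label{eq:Dbound}
\ee
Higgs production rates scale as $\kappa^2$, and new decay modes can only lower the visible signal further. The measured inclusive signal strength agrees with the standard model at the level of about $5\%$~\cite{LHC}, so we adopt $\kappa^2 \geq 0.9$ as a benchmark.

\subsection{Light Higgs Descendants}

For $m < m_h/2$, the width into hidden states is $\Gamma = \pi\rho(m_h^2)/m_h$ at lowest order in $\rho$. A pointlike complex scalar has constant $G$, and a pointlike Dirac fermion has $G \propto \sqrt{4m^2 - t}$. Inserting these into \Eq{eq:rho} reproduces the two widths of Ref.~\cite{CN}, which checks our normalization.

In general, however, the width depends on the form factor at $t = m_h^2$, whereas the mass fixes it at $t=0$. The two can be very different, and in \Sec{sec:models} we give a model in which $h \rightarrow \chi\chi$ is suppressed by an arbitrarily large factor. The branching ratios of Ref.~\cite{CN} therefore apply to pointlike descendants only. In contrast, Eqs.~(\ref{eq:twothirds}) and (\ref{eq:Dbound}) hold for light descendants as well as heavy ones.

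\subsection{Heavy Higgs Descendants}

For $m > m_h/2$, the Higgs pole lies below the cut. Differentiating \Eq{eq:D} gives its residue,
\be
  \frac{1}{\kappa^2} - 1 = \int \frac{ds\, \rho(s)}{(s - m_h^2)^2}
  = I_2(-m_h^2).
\ee
Defining $b = \sqrt{1 - m_h^2/4m^2}$, we have $a = 2mb$, and \Eq{eq:master} yields
\be
  \frac{1}{\kappa^2} - 1 \geq \frac{RN}{16\pi (1+b)^4}
    \left( \frac{\nu m}{v} \right)^2 .
\label{eq:kappa}
\ee
Since $b<1$, this implies \Eq{eq:main}. Here $\nu$ is the local index at the physical value of $v$, and no power law is assumed. The bound thus covers Loryons as well, whose fraction $f$ of squared mass due to the Higgs field~\cite{Crawford} is precisely $\nu$.

We can also eliminate the mass. Since $m^2 = m_h^2/[4(1-b^2)]$, the coefficient of $RN\nu^2$ is smallest when $(1-b)(1+b)^5$ is largest. This occurs at $b = 2/3$, or $m \simeq 84~{\rm GeV}$, so every heavy descendant obeys
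\bea
  \frac{1}{\kappa^2} - 1 &\geq&
    \frac{729\, RN\nu^2}{2 \times 10^5\, \pi}\, \frac{m_h^2}{v^2}
\nonumber\\
  &\simeq& 3.0 \times 10^{-4}\, RN\nu^2 .
\label{eq:floor}
\eea
For a power law, \Eq{eq:main-nu} makes this at least $1.3 \times 10^{-4}\, RN$.

It is instructive to compare with $N$ real scalars without self-interactions, for which $G$ is constant and \Eq{eq:rho} is an equality. With $r = m_h^2/4m^2$, this gives the known one-loop result~\cite{CEM,Banta},
\be
  \frac{1}{\kappa^2} - 1 = \frac{N}{32\pi^2 r}
    \left( \frac{\nu m}{v} \right)^2
    \left[ \frac{\arcsin\sqrt{r}}{\sqrt{r(1-r)}} - 1 \right],
\label{eq:oneloop}
\ee
which tends to $N(\nu m/v)^2/48\pi^2$ at large $m$. For $R=1$, our bound in this limit is a fraction
\be
  \frac{48\pi^2}{256\pi} = \frac{3\pi}{16} \simeq 0.59
\ee
of the one-loop value. In the absence of poles, then, no choice of spin or of hidden dynamics can reduce the effect per state by even a factor of two. Table~\ref{tab:kappa} shows the comparison at finite mass. For a pointlike fermion or vector the one-loop expression is ultraviolet divergent, and \Eq{eq:kappa} supplies a finite bound which does not depend on the completion.

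\begin{table}[t]
\begin{center}
\begin{tabular}{l|ccccc}
\hline\hline
$m$ [GeV] & 70 & 100 & 200 & 300 & 500 \\
\hline
Bound, \Eq{eq:kappa} & 0.36 & 0.33 & 0.91 & 1.9 & 5.2 \\
Free scalar, \Eq{eq:oneloop} & 0.56 & 0.51 & 1.5 & 3.3 & 8.8 \\
\hline\hline
\end{tabular}
\end{center}
\caption{Values of $\kappa^{-2}-1$ in units of $10^{-3} N\nu^2$. The bound is shown for $R=1$.}
\label{tab:kappa}
\end{table}

Poles weaken the bound appreciably only if they are strongly coupled. Let $y_i = g_i/2m$, which for a heavy fermion exchanging a light scalar is the usual Yukawa coupling. For $m \gg m_h$,
\be
  \gamma_i = \frac{N y_i^2 (1+z_i)^3}{256\pi} \leq \frac{N y_i^2}{32\pi},
\ee
so $R \geq 1/2$ whenever $N \sum_i y_i^2 \leq 32\pi$.

Conversely, a limit on $\kappa$ is an upper limit on the mass. A future determination $\kappa^{-2} - 1 < 0.5\%$ would imply
\be
  m < \frac{495~{\rm GeV}}{|\nu| \sqrt{RN}},
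\ee
which is about $250~{\rm GeV}$ for a Dirac fermion with $\nu = R = 1$. Our present benchmark gives $2.3~{\rm TeV}$ in place of $495~{\rm GeV}$. For small $N$ the latter limit is only formal, since Higgs exchange between descendants becomes strong above roughly $500~{\rm GeV}$~\cite{Banta,Crawford}, and Higgs loops can then no longer be neglected.

\section{Higgs Descendant Dark Matter}
\label{sec:DM}

Suppose now that $\chi$ is stabilized by a symmetry and makes up the dark matter. We place no condition on how its abundance is generated.

The hidden sector reaches a nucleon only through the field $h$, whose coupling is $f_N m_N/v$ with $f_N \simeq 0.30$~\cite{Cline}. Every diagram therefore factorizes into this coupling, the full propagator $D(t)$, and a matrix element of $v\OO$. Exchanges of hidden scalars, bound states, and multiparticle states are all contained in the last two factors. At $t=0$ the matrix element is independent of spin by rotational invariance, and is given by \Eq{eq:FH}. Hence
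\be
  \sigma_{\rm SI} = \frac{\mu^2}{\pi}
    \left( \frac{\nu m f_N m_N}{v^2} \right)^2 D(0)^2 ,
\label{eq:sigma-exact}
\ee
where $\mu$ is the $\chi$-nucleon reduced mass. Using \Eq{eq:Dbound},
\be
  \sigma_{\rm SI} \geq \kappa^4 \sigma_0, \qquad
  \sigma_0 = \frac{\mu^2}{\pi}
    \left( \frac{\nu m f_N m_N}{v^2 m_h^2} \right)^2 .
\label{eq:sigma}
\ee
Here $\sigma_0$ is the single Higgs exchange cross section of Ref.~\cite{CN}. We see that no set of mediators in \Eq{eq:L} can reduce it by more than the measured factor $\kappa^4$. This step does not use (ii), nor does it require $\chi$ to be the lightest hidden particle.

If $\rho$ is supported above $m_h^2$, we can say more. Evaluating \Eq{eq:D} at the Higgs pole gives $1/D(0) \geq m_h^2$, so that
\be
  \kappa^4 \sigma_0 \leq \sigma_{\rm SI} \leq \sigma_0 .
\ee
For our benchmark, the cross section is then determined to within $20\%$.

Cancellations between scalar mediators are well known, for example for degenerate mediators~\cite{BKP} and for pseudo Nambu-Goldstone dark matter~\cite{GLT}. At tree level they have been traced to the absence of mass mixing between $h$ and the field which couples to $\chi$~\cite{Cai}. Equation~(\ref{eq:sigma-exact}) gives the general condition. Since $D(0)>0$, the amplitude vanishes if and only if $\nu = 0$.

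This is where \Eq{eq:main-nu} enters. Let $\chi$ be the lightest hidden particle and, as in Ref.~\cite{CN}, let its mass be given by the leading power of $v$. Then $\nu \geq 2/3$, and for $\kappa^2 \geq 0.9$ we find
\be
  \sigma_{\rm SI} \gtrsim 3.5 \times 10^{-46}~{\rm cm}^2
    \left( \frac{\mu}{m_N} \right)^2
    \left( \frac{m}{10~{\rm GeV}} \right)^2 ,
\label{eq:sigma-floor}
\ee
where the only approximation is in the numerical inputs. The mass is the sole remaining parameter. The spin, the index, $N$, and $R$ have all dropped out.

At $m = 40~{\rm GeV}$, \Eq{eq:sigma-floor} gives $5 \times 10^{-45}~{\rm cm}^2$. This is more than three orders of magnitude above the LZ limit of $2.2 \times 10^{-48}~{\rm cm}^2$~\cite{LZ}. Under the standard halo and contact interaction assumptions of that analysis, such dark matter is excluded from roughly $10~{\rm GeV}$ up through the TeV scale, whether it is elementary or composite.

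\section{Explicit Models}
\label{sec:models}

The simplest descendant is a real singlet with
\be
  V = \frac{\lambda_p}{2} |H|^2 \chi^2 + \frac{\lambda}{4!} \chi^4 .
\ee
It shows that the one-loop formula is not itself a lower bound. At first order in $\lambda$, the bubble diagram gives $G(t) = G(0)[1 - \lambda B(t)/32\pi^2]$, where
\be
  B(t) = -\int_0^1 dx\, \log\left[ 1 - x(1-x)\frac{t}{m^2} \right].
\ee
The chain of two bubbles then multiplies \Eq{eq:oneloop}, at fixed $m$ and $\nu$, by $1 - \lambda B(m_h^2)/16\pi^2$. Since $B(m_h^2)>0$, a repulsive interaction lowers the signal. Equation~(\ref{eq:kappa}) limits how far this can go at any $\lambda$.

Our second example has a real scalar $S$ and a Majorana fermion $\chi$, with
\be
  {\cal L} \supset c\, |H|^2 S - \frac{\lambda}{4} S^4
    - \frac{y}{2} S \bar\chi \chi .
\ee
The Higgs VEV acts as a tadpole, inducing $\vev{S} = (c v^2/2\lambda)^{1/3}$. The masses $m_S = \sqrt{3\lambda}\, \vev{S}$ and $m_\chi = y \vev{S}$ both have $\nu = 2/3$. The exponent in \Eq{eq:twothirds} is therefore attained, up to logarithmic running, at weak coupling and with renormalizable interactions.

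In this model the Higgs boson reaches $\chi$ only through $S$, so the form factor is the pointlike one multiplied by $m_S^2/(m_S^2 - t)$. For $m_S \ll m_h$, the rate for $h \rightarrow \chi\chi$ is smaller than the pointlike prediction by $(m_S/m_h)^4$. Nevertheless, the direct detection cross section still obeys \Eq{eq:sigma}.

Finally, let the hidden sector be a conformal field theory in which $\OO$ has dimension $1 < \Delta < 3$, and suppose that the portal generates a gap~\cite{Fox,Strassler}. Since $J$ is the only scale, every mass is proportional to $J^{1/(4-\Delta)}$, and
\be
  \nu = \frac{2}{4 - \Delta}.
\ee
Thus \Eq{eq:main-nu} reproduces the conformal unitarity bound $\Delta \geq 1$. Because all states share one index, \Eq{eq:sigma-floor} applies here to any particle stabilized by a symmetry, not only to the lightest.

For $\Delta < 2$ we can bound the gap without any precision measurement beyond $\kappa^2 \geq 0.9$. By dimensional analysis, the effective potential is
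\be
  V = \mu_H^2 J + \lambda_H J^2 + V_{\rm hid},
  \qquad V_{\rm hid} \propto J^{2\nu}.
\ee
Second order perturbation theory in $J$ converges for $\Delta<2$ and gives $v^2\, d^2V_{\rm hid}/dJ^2 = -I_1(0)$. At the minimum we also have $dV/dJ = 0$ and $v^2\, d^2V/dJ^2 = 1/D(0)$. These three relations fix the three coefficients in $V$, yielding
\be
  V|_{0} - V|_{v} = \frac{v^2}{8}
    \left[ \frac{1}{D(0)} - \frac{1-\nu}{\nu}\, I_1(0) \right].
\ee
Now \Eq{eq:Dbound} gives $1/D(0) \leq m_h^2/\kappa^2$, while \Eq{eq:master} gives $I_1(0) \geq RN\nu^2 m^4/16\pi v^2$, with $R$ evaluated at $k=1$ and $Q^2=0$. If the electroweak vacuum is to lie no higher than the symmetric point, we must have
\be
  m^4 \leq \frac{16\pi\, v^2 m_h^2}{\kappa^2 R N \nu (1-\nu)} .
\ee
This is a strong coupling counterpart of the Linde-Weinberg bound~\cite{LW}. For $\Delta = 3/2$ it reads $m \lesssim 760~{\rm GeV}/(RN)^{1/4}$, subject to the earlier caveat about Higgs loops at the upper end of this range.

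\section{Discussion}
\label{sec:discuss}

We have shown that strong dynamics cannot hide a neutral particle whose mass comes from the Higgs VEV. The dependence of its mass on $v$ fixes a form factor at one point, and unitarity and analyticity turn this into a minimum response of the hidden sector to the Higgs field. This gives the shift in the Higgs couplings in \Eq{eq:kappa} and the bound on the index in \Eq{eq:twothirds}. The latter, combined with positivity of the Higgs propagator, gives the direct detection floor in \Eq{eq:sigma-floor}.

Several limitations should be kept in mind. Our results are exact in the hidden sector but omit Higgs loops, which open cuts below $4m^2$. For the same reason, \Eq{eq:master} applies only to the lightest hidden particle. The bound on the index concerns small $v$, and carries over to the physical VEV when the leading power dominates. A sector with an intrinsic scale near the electroweak scale can have a smaller local index, in which case Eqs.~(\ref{eq:kappa}) and (\ref{eq:sigma}) hold with that value. Couplings to the standard model other than \Eq{eq:L}, such as to a second Higgs doublet, are not covered.

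Lastly, we do not know whether any field theory attains the coefficient $1/256\pi$. For $R=1$ and large $m$, the true minimum lies between this value and the free value $1/48\pi^2$. We have not used elastic unitarity or crossing in $\chi\chi$ scattering, which constrain both the phase of $G$ and the couplings $g_i$. Including them, as in the form factor bootstrap~\cite{KKP}, could narrow this interval and might replace $R$ by a universal constant.

\end{document}
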